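\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qstn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Compactly Supported Splines on Bent Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(r)$ be the least degree in which every quasi-uniform triangulation of the plane carries a nonzero compactly supported $C^r$ spline. The three-direction mesh gives the classical bound $\delta(r)\ge(3r+2)/2$. We determine $\delta(r)$ for $r\le 10$ and prove that $1.864r<\delta(r)<1.888r+2$ for all $r\geq 1$. The lower bound holds on every sufficiently small perturbation of the three-direction mesh which bends each mesh line at each vertex. As a consequence, $C^r$ splines of degree at most $179r/96$ fail to converge on an explicit family of periodic, shape-regular meshes. So for every $r\ge2$, the de Boor--DeVore condition for convergence on the three-direction mesh is not sufficient on general meshes.
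\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a triangulation of $\R^2$. We write $C^r_d(\Delta)$ for the space of $C^r$ functions which agree on each triangle with a polynomial of degree at most $d$. All triangulations in this paper are \emph{quasi-uniform}: the diameters of the triangles are bounded above and their inradii are bounded below.

Finite element methods and quasi-interpolation are built from splines with compact support. It is therefore a basic problem to find how large $d$ must be for even one such spline to exist, whatever the mesh. For $r\geq 1$ set
\[
\delta(r):=\min\{d\mid \mbox{every }C^r_d(\Delta)\mbox{ contains a nonzero spline with compact support}\}.
\]
A companion problem asks when the scaled spaces $C^r_d(h\Delta)$ converge, that is, approximate all smooth functions as $h\to0$.

Both problems were solved for the three-direction mesh by de Boor and DeVore \cite{BD83}; see also \cite{BH83}. In both cases the condition is $2d\ge 3r+2$. On an arbitrary triangulation, degree $d\ge3r+2$ gives star-supported bases \cite{Hong,IS} and optimal approximation order \cite{BH88,LS}. Each of these two properties can fail for $d\le 3r+1$ \cite{AS,BJ}, and for the second the three-direction mesh is already a counterexample. Between degrees $3r/2$ and $2r$, the results on other meshes mostly concern dimension. Generic dimensions were found for $r=1$ by Billera \cite{Billera} and Whiteley \cite{Whiteley}, the case $r=2$ is studied by Wu and Deng \cite{WD}, and Diener \cite{Diener} showed that the dimension is unstable in degree $2r$. For general $r$ we know of no earlier lower bound, for either problem, better than the one from the three-direction mesh.

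In this paper we show that the three-direction mesh is far from the worst case. Theorem~\ref{main} states that
\[
\frac{179}{96}\,r\;<\;\delta(r)\;<\;\frac{3+\sqrt{3/5}}{2}\,r+2,
\]
that $\delta(r)=2r+1$ for $r\le4$, and that $\delta(r)=2r$ for $5\le r\le10$. This settles the first problem for $r\le 10$. For large $r$ we fall short of an exact answer: the two constants are $1.8645\ldots$ and $1.8872\ldots$, about $1.2\%$ apart.

The upper bound is a dimension count in the manner of Schumaker \cite{Schumaker}. The new part is the lower bound. We prove it on \emph{bent meshes}, defined in $\S2$, by localizing the smoothness conditions at four vertices on the edge of the support. The main tool is Proposition~\ref{limit}. It shows that an arbitrarily small bend in a mesh line imposes a number of conditions quadratic in $r$ on the jump of a spline across that line, and that these conditions persist as the bend is straightened.

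In $\S5$ we turn to the second problem. Theorem~\ref{converge} shows that convergence fails for $d\le179r/96$ on periodic bent meshes.

\subsection{Example of $C^2$ quartics}\label{EX}

The three-direction mesh carries a $C^2$ quartic box spline. Move its vertices slightly, so that no two edges at a vertex are parallel, and suppose that a compactly supported $C^2$ quartic survives. Among the endpoints of edges across which it changes, let $v$ be the rightmost one in the top row. Only the three edges leaving $v$ to the left or downward can be involved. If they lie on the lines $\ell=0$, $\ell'=0$, $\ell''=0$, with $\ell=0$ the nearly horizontal one, then
\[
\ell^3q+\ell'^3q'+\ell''^3q''=0
\]
for affine functions $q,q',q''$, not all zero.

The cubes of up to four distinct concurrent lines are linearly independent, so $q(v)=0$. At the left neighbor $w$ of $v$ at most four edges are involved, and because of the bend they have distinct slopes. So $q(w)=0$ too, and $q=c\ell$. Writing the relation in the coordinates $\ell',\ell''$ and taking the coefficient of $\ell'^2\ell''^2$ gives $c=0$. Then $q'=q''=0$, a contradiction.

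For larger $r$ we use all three of these neighbors of $v$, and we need to know which derivatives vanish at each.

\section{Bent Meshes}

Throughout, $r\ge1$ and $N=r+1$. We write $x_+=\max(x,0)$. For an edge $vw$ of $\Delta$, let $\ell_{vw}$ be an affine function with unit gradient which vanishes on it. The \emph{jump} $F_{vw}$ of a piecewise polynomial $F$ is the polynomial on the triangle to the left of the oriented edge $vw$ minus the polynomial on the triangle to its right. The following description is standard \cite{Wang,Chui}.

\begin{lem}\label{jumps}
The jumps of a spline $F\in C^r_d(\Delta)$ have degree at most $d$ and satisfy
\begin{equation}\label{conform}
F_{wv}=-F_{vw},\qquad \ell_{vw}^N\mid F_{vw},\qquad \sum_{w}F_{vw}=0\mbox{ for each vertex }v.
\end{equation}
Conversely, suppose polynomials $F_{vw}$ of degree at most $d$ satisfy \eqref{conform}, that only finitely many are nonzero, and that at least one is nonzero. Then they are the jumps of a nonzero spline in $C^r_d(\Delta)$ with compact support.
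\end{lem}

\begin{proof}
Two polynomials agree to order $r$ along $\ell=0$ iff $\ell^N$ divides their difference, and the jumps around a vertex telescope. This gives \eqref{conform}. Conversely, since $\R^2$ is simply connected, the first and third conditions imply that the $F_{vw}$ are the jumps of a piecewise polynomial. It is $C^r$ by the second condition. Outside a large disk it equals a single polynomial, which we subtract.
\end{proof}

The \emph{three-direction mesh} has vertex set $\Z^2$, with $v$ joined to $v\pm e_k$ for
\[
e_3=(1,0),\qquad e_4=(0,1),\qquad e_5=(1,1).
\]
The reason for the indexing will appear shortly.

\begin{defn}
Let $0<\eps\le1/10$ and let $\phi:\Z^2\to\R^2$ satisfy
\begin{enumerate}
\item $|\phi(v)-v|\le\eps$ for all $v$;
\item $\phi(v-e_k),\phi(v),\phi(v+e_k)$ are not collinear, for all $v$ and $k=3,4,5$.
\end{enumerate}
The triangulation obtained from the three-direction mesh by moving each vertex $v$ to $\phi(v)$ is an \textbf{$\eps$-bent mesh}.
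\end{defn}

The piecewise affine extension of $\phi$ differs from the identity by a map with Lipschitz constant less than $1/3$. So an $\eps$-bent mesh is indeed a quasi-uniform triangulation. We continue to label its vertices by $\Z^2$.

\begin{exm}\label{periodic}
For $0<\eta\le1/30$ put
\[
\phi(i,j)=(i,j)+\eta\,\big(2(-1)^j,\,(-1)^i\big).
\]
The horizontal and vertical mesh lines become zigzags. The two diagonal edges at $(i,j)$ have determinant $\pm4\eta((-1)^i-2(-1)^j)\ne0$. Hence $\phi$ defines a $3\eta$-bent mesh $\Delta_\eta$, which is invariant under translation by $2\Z^2$.
\end{exm}

Order $\Z^2$ by rows: $(i,j)<(i',j')$ if $j<j'$, or if $j=j'$ and $i<i'$. The neighbors of $v$ which precede it are $w_k:=v-e_k$ for $k=3,4,5$. Exactly $k$ neighbors of $w_k$ precede $v$. For $v=(0,0)$ they are as follows.

\begin{center}
\begin{tabular}{cccl}
\toprule
$k$ & $w_k$ & $v-2e_k$ & other neighbors of $w_k$ preceding $v$\\
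\midrule
$3$ & $(-1,0)$ & $(-2,0)$ & $(-2,-1),\ (-1,-1)$\\
$4$ & $(0,-1)$ & $(0,-2)$ & $(-1,-2),\ (-1,-1),\ (1,-1)$\\
$5$ & $(-1,-1)$ & $(-2,-2)$ & $(-1,-2),\ (-2,-1),\ (0,-1),\ (-1,0)$\\
\bottomrule
\end{tabular}
\end{center}

In the three-direction mesh the edge from $w_k$ to $v-2e_k$ is parallel to $e_k$, and the other $k-1$ edges are not. In a bent mesh we set
\[
\ell_k:=\ell_{vw_k},\qquad J_k:=\big(\ell_{w_kw}^N\mid w\mbox{ adjacent to }w_k,\ w<v\big),
\]
so $J_k$ is an ideal generated by powers of $k$ lines through $\phi(w_k)$.

\begin{lem}\label{last}
Let $\Delta$ be a bent mesh, and suppose $C^r_d(\Delta)$ contains a nonzero spline with compact support. Then there are a vertex $v$ and polynomials $q_3,q_4,q_5$ of degree at most $d-N$, not all zero, such that
\begin{enumerate}
\item $\ell_3^Nq_3+\ell_4^Nq_4+\ell_5^Nq_5=0$;
\item $\ell_k^Nq_k\in J_k$ for $k=3,4,5$.
\end{enumerate}
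\end{lem}

\begin{proof}
The set of edges with nonzero jump is finite and nonempty. Let $v$ be the last of their endpoints, and write $F_{vw_k}=\ell_k^Nq_k$. Every edge with an endpoint after $v$ has jump zero. So the $q_k$ are not all zero, and the third condition of \eqref{conform} gives (1) at $v$ and (2) at $w_k$.
\end{proof}

Condition (1) alone is the classical argument at a corner of the support (see \cite{BD83,Chui}), and it yields $2d\ge3r+2$. On the three-direction mesh condition (2) says nothing, since $\ell_k^N$ is one of the generators of $J_k$.

\section{Local Conditions at a Vertex}

We now extract numerical information from the two conditions of Lemma~\ref{last}, beginning with the second.

\subsection{A nearly straight vertex}

The proof of the next proposition uses apolarity for powers of linear forms, which was applied to splines by Geramita and Schenck \cite{GS}.

\begin{prop}\label{limit}
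Let $q^{(n)}\to q$ be a convergent sequence of polynomials of bounded degree in $\R[y,z]$ such that
\[
y^Nq^{(n)}\in\big((y-c^{(n)}_1z)^N,\ldots,(y-c^{(n)}_kz)^N\big).
\]
Assume that $c_1^{(n)}\ne0$, that $c_1^{(n)}\to0$, and that $c_2^{(n)},\ldots,c_k^{(n)}$ have finite nonzero limits. If the monomial $y^bz^a$ occurs in $q$, then
\[
b\ge\left\lfloor\frac{N-(k-1)a}{k}\right\rfloor.
\]
\end{prop}

\begin{proof}
The ideals are homogeneous, so we may assume that $q^{(n)}$ and $q$ are homogeneous of degree $j=a+b$. Put
\[
h=\min\{\,j+1,\ N-(k-1)(j+1)\,\}.
\]
We claim that $y^h$ divides $q$ when $h>0$. Granting this, $b\ge h$. Since $b\le j$, it follows that $b\ge N-(k-1)(a+b+1)$. That is, $kb\ge N-(k-1)a-(k-1)$, which is the asserted inequality.

To prove the claim, set $z=1$ and $s=N+j$. To a polynomial $G(t)=\sum G_mt^m$ of degree at most $s$ we attach the linear functional $L_G$ on polynomials in $y$ of degree at most $s$ given by
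\[
L_G(y^{s-m})=(-1)^m\binom{s}{m}^{-1}G_m.
\]
Then $L_G((y-c)^s)=G(c)$ for all $c$. Differentiating in $c$ shows that if $(t-c)^{j+1}$ divides $G$, then $L_G$ annihilates $(y-c)^s,\ldots,(y-c)^{N}$. Hence it annihilates every multiple of $(y-c)^N$ of degree at most $s$.

Write $\theta=c_1^{(n)}$ and $U^{(n)}(t)=\prod_{m=2}^k(t-c_m^{(n)})^{j+1}$. For $0\le i<h$ the polynomial
\[
G=t^i(t-\theta)^{j+1}U^{(n)}(t)
\]
has degree at most $h-1+k(j+1)\le s$. By the previous paragraph, $L_G(y^Nq^{(n)})=0$.

For $f=\sum_{m\le j}f_my^m$ put $\tilde f(t)=\sum_m(-1)^{j-m}\binom{s}{j-m}^{-1}f_mt^m$. Then $L_G(y^Nf)$ is the coefficient of $t^j$ in $\tilde fG$. Write $\tilde q^{(n)}U^{(n)}=\sum_mp^{(n)}_mt^m$. Taking the coefficient of $t^j$ and dividing by $(-\theta)^{i+1}\neq 0$, we obtain
\begin{equation}\label{hankel}
\sum_{m\ge0}\binom{j+1}{i+m+1}(-\theta)^mp^{(n)}_m=0,\qquad 0\le i<h.
\end{equation}

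The matrix $\big(\binom{j+1}{i+m+1}\big)_{0\le i,m<h}$ is invertible. Indeed, after reversing its rows, the dual Jacobi--Trudi identity \cite[I.3]{Macdonald} identifies its determinant with the number of semistandard tableaux of square shape $h\times h$ with entries at most $j+1$. This number is positive because $h\le j+1$.

The $p_m^{(n)}$ are bounded as $n\to\infty$, so the terms of \eqref{hankel} with $m\ge h$ are $O(\theta^h)$. Therefore $\theta^mp_m^{(n)}=O(\theta^h)$, and so $p_m^{(n)}\to0$, for each $m<h$. Thus $t^h$ divides $\tilde q\,U$, where $U=\lim U^{(n)}$. As $U(0)\ne0$, we conclude that $t^h$ divides $\tilde q$, and the claim follows.
\end{proof}

Note that the limits of $c_2^{(n)},\ldots,c_k^{(n)}$ need not be distinct.

\subsection{A vertex with three edges}

For the first condition of Lemma~\ref{last} we use a known bound, proved by the Wronskian argument behind the Mason--Stothers theorem \cite{Mason,Stothers}.

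\begin{lem}\label{abc}
Let $l_1,l_2,l_3$ be pairwise independent linear forms in two variables. Let $f_1,f_2,f_3$ be forms of degree $s$, not all zero, with $f_1+f_2+f_3=0$ and $l_i^{n_i}\mid f_i$, where $n_i\geq 1$. If $s<n_i+n_j$ for all $i\ne j$, then
\[
2s\ge n_1+n_2+n_3-1.
\]
\end{lem}

\begin{proof}
If the $f_i$ spanned a line, two of them would be nonzero and proportional. They would then be divisible by some $l_i^{n_i}l_j^{n_j}$, which is impossible in degree $s$. So $f_1,f_2$ are linearly independent forms of the same degree, and their Jacobian determinant $W$ is a nonzero form of degree $2s-2$. Up to sign, $W$ is the Jacobian of any two of the $f_i$. Hence $l_i^{n_i-1}$ divides $W$ for each $i$, and $2s-2\ge n_1+n_2+n_3-3$.
\end{proof}

\section{Compactly Supported Splines}

Define
\[
\mu(r):=\min_{u\in\Z_{\ge0}}\left\{2u+\sum_{k=3}^5\left\lfloor\frac{N-(k-1)u}{k}\right\rfloor_+\right\},
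\qquad
\lambda(r):=\left\lceil\frac{3r+2+\mu(r)}{2}\right\rceil.
\]
The term $\mu(r)$ measures the gain over the three-direction mesh.

\begin{lem}\label{estimate}
$\frac{179}{96}r<\lambda(r)\le2N$.
\end{lem}

\begin{proof}
Taking $u=0$ gives $\mu(r)\le N$, and the upper bound follows. For the lower bound put $x=u+1$. The $k$th summand is nonnegative and at least $(N-(k-1)x)/k$. So the expression in braces is at least
\[
2x-2+\frac{N-2x}{3}+\frac{N-3x}{4}+\frac{35}{48}\cdot\frac{N-4x}{5}=\frac{35}{48}N-2.
\]
Hence $\lambda(r)\ge\frac{179}{96}N-\frac32>\frac{179}{96}r$.
\end{proof}

\begin{thm}\label{lower}
For each $r\ge1$ there is $\eps>0$ with the following property. If $\Delta$ is any $\eps$-bent mesh and $d<\lambda(r)$, then $C^r_d(\Delta)$ contains no nonzero spline with compact support.
\end{thm}

\begin{proof}
It suffices to treat $d=\lambda(r)-1$. By Lemma~\ref{estimate}, $d<2N$. Suppose no $\eps$ works. Then there are $\eps_n$-bent meshes with $\eps_n\to0$, each with a vertex $v$ and polynomials $q_k^{(n)}$ as in Lemma~\ref{last}. After a translation by an element of $\Z^2$ we may assume $v=(0,0)$.

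Scale each triple $(q_3^{(n)},q_4^{(n)},q_5^{(n)})$ to have norm one. Passing to a subsequence, the triples converge to a nonzero triple $(q_3,q_4,q_5)$, and $\ell_k^{(n)}$ converges to a linear form $\ell_k$ which vanishes on $\R e_k$. With $F_k=\ell_k^Nq_k$ we have
\[
F_3+F_4+F_5=0,\qquad \deg F_k\le d.
\]
All three $F_k$ are nonzero, since otherwise the remaining two would have degree at least $2N$. Write $q_k=\ell_k^{b_k}g_k$ with $\ell_k\nmid g_k$. Let $s$ be the least of the orders of vanishing of the $F_k$ at the origin, and put $u=d-s\ge0$.

We first work at the origin. The homogeneous components of degree $s$ of the $F_k$ sum to zero, are not all zero, and are divisible by $\ell_k^{N+b_k}$. Since $s<2N$, Lemma~\ref{abc} gives
\begin{equation}\label{atv}
2s\ge3N-1+b_3+b_4+b_5.
\end{equation}

Next we restrict $g_k$ to the line $\R e_k$. The restriction is a nonzero polynomial of degree at most $d-N-b_k$, and it vanishes at the origin to order at least $s-N-b_k$. So its order of vanishing $a_k$ at $w_k=-e_k$ satisfies
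\begin{equation}\label{online}
a_k\le d-s=u.
\end{equation}

Finally we work at $w_k$. Fix a linear form which vanishes on none of $e_3,e_4,e_5$. In the $n$th mesh, let $z$ be the translate of this form which vanishes at the vertex $w_k$, and let $y=\ell^{(n)}_k$. These affine coordinate systems converge to a coordinate system centered at $-e_k$ in which $y=\ell_k$. For large $n$ the generators of $J_k$ are scalar multiples of
\[
(y-c_1^{(n)}z)^N,\ldots,(y-c_k^{(n)}z)^N,
\]
where the first comes from the edge to $v-2e_k$. We have $c_1^{(n)}\ne0$ because the mesh is bent, and $c_1^{(n)}\to0$. The other $c_i^{(n)}$ have finite nonzero limits, since their edges are not parallel to $e_k$ in the three-direction mesh. So Proposition~\ref{limit} applies to $q_k^{(n)}$. The monomial $y^{b_k}z^{a_k}$ occurs in $q_k$, and together with \eqref{online} this gives
\begin{equation}\label{atw}
b_k\ge\left\lfloor\frac{N-(k-1)u}{k}\right\rfloor_+.
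\end{equation}

By \eqref{atv} and \eqref{atw},
\[
2d=2s+2u\ge3N-1+\mu(r)=3r+2+\mu(r).
\]
Thus $d\ge\lambda(r)$, a contradiction.
\end{proof}

\subsection{An upper bound}

The count behind Schumaker's lower bound on dimension \cite{Schumaker}, combined with Euler's formula, shows that Theorem~\ref{lower} cannot be improved by much on any mesh.

\begin{prop}\label{upper}
Let $d>r$, and suppose that
\begin{equation}\label{count}
(d-r)(2r-d)<\sum_{j=1}^{d-r}(N-5j)_+.
\end{equation}
Then for every quasi-uniform triangulation $\Delta$, the space $C^r_d(\Delta)$ contains a nonzero spline with compact support.
\end{prop}

\begin{proof}
Put $m=d-r$. Let $K$ be the complex formed by the triangles which meet a disk of radius $\rho$. Let $K$ have $f_0$ vertices, $f_1$ edges and $f_2$ triangles, and let $f_1^\partial$ of its edges lie in only one triangle of $K$. Quasi-uniformity gives $f_1^\partial=O(\rho)$, while $f_0$ grows like $\rho^2$. Since $K$ is connected and planar, $f_0-f_1+f_2\le1$ and $f_1\le3f_0$. As $3f_2=2f_1-f_1^\partial$, we get
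\[
3f_0-O(\rho)\le f_1\le3f_0.
\]

Assign to each edge of $K$ a multiple of $\ell_{vw}^N$ of degree at most $d$, changing sign with the orientation, and assign $0$ to all other edges. These assignments form a space of dimension $f_1\binom{m+1}{2}$. At a vertex $v$ lying on $k$ edges of $K$, expand $\sum_wF_{vw}$ in homogeneous components about $v$. The component of degree $r+j$ lies in a space of dimension $N+j$ and depends on $kj$ parameters. So $\sum_wF_{vw}=0$ imposes at most
\[
\psi(k):=\sum_{j=1}^m\min\{N+j,\,kj\}
\]
linear conditions.

The function $\psi$ is concave and nondecreasing, and the average of $k$ over the vertices is at most $6$. So there are at most $f_0\psi(6)$ conditions in all, and the solution space has dimension at least $\chi f_0-O(\rho)$, where
\[
\chi=3\binom{m+1}{2}-\psi(6)=m(m-r)+\sum_{j=1}^m(N-5j)_+.
\]
By \eqref{count}, $\chi>0$. For large $\rho$ there is a nonzero solution, and Lemma~\ref{jumps} finishes the proof.
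\end{proof}

\begin{thm}\label{main}
Let $c=(3+\sqrt{3/5})/2$.
\begin{enumerate}
\item For all $r\ge1$, we have $\frac{179}{96}r<\lambda(r)\le\delta(r)<cr+2$.
\item $\delta(r)=2r+1$ for $1\le r\le4$, and $\delta(r)=2r$ for $5\le r\le10$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The lower bounds are Lemma~\ref{estimate} and Theorem~\ref{lower}, as $\eps$-bent meshes exist for every $\eps$ by Example~\ref{periodic}. For the upper bound let $d=cr+t$ be the integer with $1\le t<2$. Since $(c-1)(2-c)=1/10$,
\[
(d-r)(2r-d)=\frac{r^2}{10}-\sqrt{3/5}\,tr-t^2<\frac{r^2-3r-4}{10}=\frac{N^2}{10}-\frac N2.
\]
The sum in \eqref{count} contains every positive term $N-5j$ with $j\ge1$. The trapezoid rule overestimates the integral of the convex function $(N-5x)_+$ over $x\geq 0$, so this sum is at least $N^2/10-N/2$. Hence Proposition~\ref{upper} applies.

(2) Inequality \eqref{count} holds for $d=2r+1$, and it holds for $d=2r$ when $r\ge5$. The matching lower bounds $\lambda(r)$ are in the table below. All the values of $\mu(r)$ shown are less than $8$, so only $u\le3$ needs to be checked.
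\end{proof}

\begin{center}
\begin{tabular}{lcccccccccc}
\toprule
$r$ & 1&2&3&4&5&6&7&8&9&10\\
\midrule
$\lceil(3r+2)/2\rceil$ & 3&4&6&7&9&10&12&13&15&16\\
$\mu(r)$ & 0&1&2&3&3&4&5&5&6&7\\
$\lambda(r)=\delta(r)$ & 3&5&7&9&10&12&14&16&18&20\\
\bottomrule
\end{tabular}
\end{center}

The table and Lemma~\ref{estimate} show that $\lambda(r)>\lceil(3r+2)/2\rceil$ for every $r\ge2$.

\section{Compact Support and Convergence}

For an open set $\Omega\subset\R^2$, let $C^r_d(h\Delta,\Omega)$ be the space of $C^r$ functions on $\Omega$ which agree with a polynomial of degree at most $d$ on the part of each triangle of $h\Delta$ inside $\Omega$. No boundary conditions are imposed. The link between convergence and local support goes back to de Boor and DeVore \cite{BD83,BD85}. We prove the local form that we need.

\begin{prop}\label{pde}
Let $\Delta$ be invariant under a lattice $\Lambda\subset\R^2$ of rank two, and suppose $C^r_d(\Delta)$ contains no nonzero spline with compact support. Then there is a nonzero real homogeneous polynomial $P$ with the following property. If $h_n\to0$ and $F_n\in C^r_d(h_n\Delta,\Omega)$ converges to $f$ in $L^1_{\mathrm{loc}}(\Omega)$, then $P(D)f=0$ in the sense of distributions.
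\end{prop}

\begin{proof}
Choose representatives for the triangles modulo $\Lambda$. A possibly discontinuous piecewise polynomial $F$ of degree at most $d$ corresponds to a function $\gamma:\Lambda\to\R^m$, where $\gamma(\omega)$ lists the coefficients of $F(\cdot+\omega)$ on these representatives. The group ring $\R[\Lambda]$ is a domain and acts on such functions by shifts. The smoothness conditions across the edges take the form $M\gamma=0$ for a finite matrix $M$ over $\R[\Lambda]$ with $m$ columns.

The finitely supported $\gamma$ form the free module $\R[\Lambda]^m$, and by hypothesis $M$ is injective on it. So $M$ has a nonzero $m\times m$ minor $p=\sum p_\omega[\omega]$. The corresponding adjugate gives a matrix $M'$ with $M'M=pI$. Consequently
\[
\sum_\omega p_\omega F(x+\omega)=0
\]
whenever $F$ is $C^r$ on the disk of a certain fixed radius about $x$. After scaling, $\sum_\omega p_\omega F_n(x+h_n\omega)=0$ on any given compact subset of $\Omega$, once $n$ is large.

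The entire function $\sum p_\omega e^{\langle\omega,\xi\rangle}$ is not zero. Let $P(\xi)$ be the lowest nonzero homogeneous term of its Taylor series, say of degree $\kappa$. For a test function $\varphi$ on $\Omega$, Taylor's formula shows that
\[
\varphi_n:=h_n^{-\kappa}\sum_\omega p_\omega\,\varphi(\cdot-h_n\omega)
\]
converges uniformly to $P(-D)\varphi$, with supports eventually in a fixed compact subset of $\Omega$. Since $\int F_n\varphi_n=0$ for large $n$, we obtain $\int f\,P(-D)\varphi=0$.
\end{proof}

\begin{thm}\label{converge}
Let $r\ge1$ and $d<\lambda(r)$; in particular, any $d\le179r/96$ is allowed. For all sufficiently small $\eta>0$, the mesh $\Delta_\eta$ of Example~\ref{periodic} has the following property. If $\Omega$ is open and $f\neq 0$ is continuous with compact support in $\Omega$, then
\[
\liminf_{h\to0}\ \inf_{F\in C^r_d(h\Delta_\eta,\Omega)}\|f-F\|_{L^1(\Omega)}>0.
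\]
\end{thm}

\begin{proof}
By Theorem~\ref{lower}, Proposition~\ref{pde} applies to $\Delta_\eta$. If the lower limit were zero, then $P(D)f=0$ on $\Omega$, and hence on $\R^2$. The Fourier transform of $f$ would then vanish off the zero set of $P$, forcing $f=0$.
\end{proof}

For instance, $C^4$ splines of degrees $7$ and $8$, and $C^{10}$ splines of degrees $16$ through $19$, converge on the three-direction mesh but not on $\Delta_\eta$. The least degree which guarantees convergence on all shape-regular meshes is therefore greater than $179r/96$, and it is at most $3r+2$ by \cite{LS}. We do not determine it: the splines given by Proposition~\ref{upper} need not form a partition of unity.

For $\delta(r)$ itself, the first case our bounds leave open is $\delta(11)\in\{21,22\}$. In passing to the limit in Proposition~\ref{limit} we put the conditions $\ell_k^Nq_k\in J_k$ into special position, so we expect the upper bound to be closer to the truth.

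\begin{qstn}
Does $\delta(r)/r$ converge to $(3+\sqrt{3/5})/2$?
\end{qstn}

\end{document}
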